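\documentclass[10pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\bm{\delta}}
\newcommand{\tG}{\widetilde G}
\newcommand{\bphi}{\bar\varphi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

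\begin{document}

\title{Sharp Conditions for Large Deviations of\\ Self-Interacting Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A self-interacting Markov chain on a finite set takes each step according to a kernel $G(m)$, where $m$ is its current empirical measure. Budhiraja, Waterbury and Zoubouloglou proved a large deviation principle (LDP) for the empirical measure when $G$ is affine and satisfies an irreducibility condition and two nondegeneracy conditions. We prove a sample path LDP for every affine $G$, and for a large class of nonlinear $G$, with no irreducibility assumption. In the irreducible case we find the exact threshold. The LDP holds for all $G$ with modulus of continuity $\omega$ and nonzero entries at least of order $g(\min_z m(z))$ if and only if $\int_0 d\omega/(\omega\log(1/g))=\infty$. In particular, it can fail for a $C^\infty$ map $G$ such that every $G(m)$ is irreducible and aperiodic. Applications include vertex-reinforced random walks on finite graphs, and all real-analytic $G$ with almost every choice of initial weights.
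\end{abstract}

\section{Introduction}

Let $\Delta=\{1,\dots,d\}$, and let $G$ map probability measures on $\Delta$ to transition kernels on $\Delta$. The associated self-interacting Markov chain starts at a point $x_0$. Given the past, $X_k$ has law $G(L^k)(X_{k-1},\cdot)$, where $L^k$ is the empirical measure of $X_0,\dots,X_{k-1}$. Urn schemes, reinforced walks and Monte Carlo methods for quasi-stationary distributions are of this form; see the survey \cite{Pem07}. We ask for which $G$ the sequence $\{L^n\}$ satisfies a large deviation principle (LDP).

The closest earlier result is due to Budhiraja, Waterbury and Zoubouloglou \cite{BWZ}, extending \cite{BW}. They prove an upper bound for every Lipschitz $G$. They prove the matching lower bound under four more conditions:
\begin{enumerate}[label=(B\arabic*),itemsep=0pt]
\item $G$ is affine.
\item There is an irreducible adjacency matrix $A$ such that $G(m)(x,y)=0$ when $A_{x,y}=0$, and $G(m)(x,y)\ge c\min_z m(z)$ when $A_{x,y}=1$.
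\item The equation $\pi G(\pi)=\pi$ has a strictly positive solution.
\item Almost surely, every state is visited.
\end{enumerate}
One would like to drop all four and have an LDP for every Lipschitz $G$. We show that this is false, and we determine what is needed in their place.

Our first result, Theorem \ref{thm:general}, assumes no irreducibility. For H\"older continuous $G$ it asks only that a transition which is available at all have probability at least $ck^{-K}$ at time $k$. It gives an LDP, with an explicit rate function, for the whole path of the pair empirical measure. It applies to every affine $G$, so that (B2)--(B4) can all be removed from the affine theorem. It also applies to vertex-reinforced random walks, and to every real-analytic $G$ once generic initial weights are added.

Our second result concerns the irreducible setting of \cite{BWZ}. Suppose that $G$ has modulus of continuity $\omega$, that (B2) holds with $g(\min_z m(z))$ in place of $\min_z m(z)$, and that all states are visited with positive probability. Theorem \ref{thm:irred} gives the LDP, with the rate function of \cite{BWZ}, provided that
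\begin{equation}\label{eq:osgood}
\int_0^1\frac{\omega'(h)\,dh}{\omega(h)\log(1/g(h))}=\infty .
\end{equation}
This holds when $\omega$ and $g$ are powers of $h$. Thus (B1) and (B3) can be removed from the theorem of \cite{BWZ} for Lipschitz $G$. Conversely, Theorem \ref{thm:sharp} shows that when the integral converges there is a three-state chain in this class which satisfies no LDP, with any rate function.

We now describe other related work. Franchini \cite{Fra} proved a sample path LDP for two-color urns with a nonlinear urn function. There $d=2$, the kernel does not depend on the current state, and the main theorem uses a uniformly distributed initial composition. The multidimensional elephant random walk is treated by Fatras \cite{Fat}. Budhiraja and Coghi \cite{BC} prove a continuous time counterpart of \cite{BWZ} that includes the flux. Formal calculations for nonlinear interactions appear in \cite{CG1,CG2}, and an LDP for stochastic approximation with Markov noise appears in \cite{HLNW}. For constant $G$, the LDP without irreducibility is due to Jiang and Wu \cite{JW}; see Daures \cite{Dau} for a recent account. As in those papers, our rate function records the order in which communicating classes can be visited. Vanishing transition rates have been studied for density dependent jump processes in \cite{SW,AAPR}.

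Our proofs count histories directly, in place of the control representation used in \cite{BWZ}. As in \cite{Fra}, we split the cost into an energy and an entropy. The entropy is handled by the classical enumeration of Eulerian circuits \cite{vAdB,Whi}. The difficulty is the energy, which is singular where $G$ vanishes. For Theorem \ref{thm:general} we follow a path of finite cost within distance of order $n^{-1/2}$, which is close enough for dominated convergence. For Theorem \ref{thm:irred} we push the path into the interior by mixing it with a stationary flow, a device taken from \cite{BWZ}. There linearity controls the resulting error. Here we average over the size of the perturbation, and this produces \eqref{eq:osgood}. The counterexamples contain a barrier that lattice paths can step over at some time scales but not at others.

\subsection{Notation}
We write $\cP(S)$ for the probability measures on a finite set $S$, $\bd_x$ for a point mass, $R(\cdot\|\cdot)$ for relative entropy, and $\|\cdot\|$ for the $\ell^1$ norm. For nonzero vectors,
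\begin{equation}\label{eq:normalize}
\big\|a/\|a\|-b/\|b\|\big\|\le 2\|a-b\|/\|b\|.
\end{equation}
An \emph{edge} is a pair $e=(x,y)\in\Delta^2$, and $G_e(m)=G(m)(x,y)$. A vector $\theta\in\RR_+^{\Delta^2}$ has marginals $\theta_{(1)},\theta_{(2)}$, and it is \emph{balanced} if they agree. For a kernel $Q$ we set $(m\otimes Q)(x,y)=m(x)Q(x,y)$.

A \emph{modulus} is a continuous, nondecreasing, concave function $\omega:[0,\infty)\to[0,1]$ that vanishes only at $0$. Concavity gives
\begin{equation}\label{eq:concave}
\omega(\lambda t)\le\lambda\omega(t)\quad(\lambda\ge1),\qquad \omega(t)\ge t\,\omega(1)\quad(t\le1),\qquad t\,\omega'(t)\le\omega(t).
\end{equation}
A function $f$ is \emph{$\omega$-continuous} if $|f(a)-f(b)|\le C\omega(\|a-b\|)$ for some $C$. The letters $c,C$ denote positive constants that do not depend on $n$ and may change between lines. Every LDP has speed $n$, and a rate function is one with compact level sets.

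\subsection{Outline}
Section \ref{sec:main} contains the model and the main results. Section \ref{sec:rep} gives a representation of the rate function and shows that its level sets are compact. The upper bound is proved in Section \ref{sec:upper} and the lower bounds in Section \ref{sec:lower}. The counterexamples are constructed in Section \ref{sec:counter}. Section \ref{sec:examples} verifies the assumptions in examples.

\section{Setting and Main Results}\label{sec:main}

\subsection{Description of the Model}
Fix a measurable map $G$ from $\cP(\Delta)$ to the transition kernels on $\Delta$, a state $x_0$, and a vector $w\in\RR_+^\Delta$ of initial weights. Let $X_0=x_0$. For $k\ge1$ set
\[
N_k=\sum_{i=0}^{k-1}\bd_{X_i},\qquad L^k=\frac{N_k}{k},\qquad M^k=\frac{w+N_k}{\|w\|+k},
\]
and let
\[
P(X_k=y\mid X_0,\dots,X_{k-1})=G(M^k)(X_{k-1},y).
\]
The model of \cite{BWZ} is the case $w=0$. The $k$-th \emph{step} is the edge $e_k=(X_{k-1},X_k)$. Define
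\[
\Phi^n(k/n)=\frac1n\sum_{i=1}^k\bd_{e_i},\qquad 0\le k\le n,
\]
and interpolate linearly. Then $L^n=\Phi^n_{(1)}(1)$, and $\Phi^n$ lies in the set
\[
\cX=\{\Phi:[0,1]\to\RR_+^{\Delta^2}:\ \Phi(0)=0,\ \Phi(t)-\Phi(s)\in(t-s)\cP(\Delta^2)\text{ for }s<t\},
\]
which is compact in the uniform norm $\|\cdot\|_\infty$. For $\Phi\in\cX$ we write $\varphi=\Phi_{(1)}$ and $\bphi(t)=\varphi(t)/t\in\cP(\Delta)$. We call $\Phi$ balanced if every $\Phi(t)$ is balanced.

A \emph{history} is a finite word $(x_0,x_1,\dots,x_\ell)$ that begins at the initial state. We regard $N_k,L^k,M^k,e_k$ and $\Phi^n$ as functions of a history. Its probability is $\prod_{k\le\ell}G_{e_k}(M^k)$, and it is \emph{possible} if this is positive.

The transitions available to the chain may depend on which states carry weight. To record this, let $F_k=\supp w\cup\{X_0,\dots,X_k\}=\supp M^{k+1}$. Let $\Gamma$ be the finite directed graph whose vertices are the values, and whose arcs are the transitions, that the process $(X_k,F_k)$ takes with positive probability at some time. A walk in $\Gamma$ from the root $(x_0,F_0)$ is determined by its first coordinates. The histories that arise in this way are called \emph{admissible}. Every possible history is admissible.

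A \emph{class} is a strongly connected component of $\Gamma$. The second coordinate is constant on a class $\cC$. We may therefore view $\cC$ as a strongly connected graph on a subset of $\Delta$, with a possibly empty edge set $E_\cC\subseteq\Delta^2$.

\subsection{Statement of Results}
The first assumption is all that the upper bound requires. It holds, for a suitable $\omega$, whenever $G$ is continuous. It also allows the discontinuities at the boundary that occur for reinforced walks.

\begin{assumption}\label{as:cont}
[Continuity] There is a modulus $\omega$ such that, for each $e=(x,y)$, the function
\[
\tG_e(m)=m(x)\,m(y)\,G(m)(x,y)
\]
is $\omega$-continuous on $\cP(\Delta)$.
\end{assumption}

For the lower bound we use one of the next two assumptions.

\begin{assumption}\label{as:poly}
[Decay along admissible histories] There are $c>0$ and $K\ge1$ such that every step $k$ of every admissible history satisfies
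\[
G_{e_k}(M^k)\ge c\,\omega(k^{-1/2})^K .
\]
\end{assumption}

For a H\"older modulus, this is a lower bound by a power of $1/k$.

\begin{assumption}\label{as:irred}
[Irreducibility] There are $c>0$, a set $A_+\subseteq\Delta^2$ making $(\Delta,A_+)$ strongly connected, and a nondecreasing function $g:(0,1]\to(0,1/2]$ such that:
\begin{enumerate}[itemsep=0pt]
\item $G_e\equiv0$ for $e\notin A_+$;
\item $G_e(m)\ge c\,g(\min_z m(z))$ for $e\in A_+$ and all strictly positive $m$;
\item with positive probability, $F_k=\Delta$ for some $k$.
\end{enumerate}
\end{assumption}

We now define the rate function. Let $\cA$ be the set of balanced $\Phi\in\cX$ with the following property. There are distinct classes $\cC_1,\dots,\cC_\ell$, each reachable in $\Gamma$ from the preceding one, and times $0=\tau_0<\dots<\tau_\ell=1$, such that
\begin{equation}\label{eq:admissible}
\Phi(\tau_i)-\Phi(\tau_{i-1})\text{ is supported on }E_{\cC_i},\qquad 1\le i\le\ell .
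\end{equation}
Set
\[
S(\Phi)=\int_0^1R\big(\dot\Phi(t)\,\big\|\,\dot\varphi(t)\otimes G(\bphi(t))\big)\,dt,\qquad
J(\Phi)=\begin{cases}S(\Phi),&\Phi\in\cA,\\ \infty,&\Phi\notin\cA,\end{cases}
\]
and let $I(m)=\inf\{J(\Phi):\varphi(1)=m\}$.

\begin{theorem}\label{thm:general}
Under Assumption \ref{as:cont}, $J$ and $I$ are rate functions, and $\{\Phi^n\}$ and $\{L^n\}$ satisfy the large deviation upper bound with $J$ and $I$, respectively. If Assumption \ref{as:poly} also holds, then both sequences satisfy the LDP with these rate functions.
\end{theorem}

\begin{theorem}\label{thm:irred}
Suppose that Assumptions \ref{as:cont} and \ref{as:irred} hold, and that $\omega$ and $g$ satisfy \eqref{eq:osgood}. Then $\{\Phi^n\}$ and $\{L^n\}$ satisfy the LDP with rate functions $J$ and $I$. Moreover, $J=S$ on all balanced paths.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:general} and \ref{thm:irred}]
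Proposition \ref{prop:rate} shows that $J$ is a rate function. Proposition \ref{prop:upper} gives the upper bound on small balls, and hence on closed sets because $\cX$ is compact. The lower bounds, and the last assertion of Theorem \ref{thm:irred}, are Propositions \ref{prop:lower1} and \ref{prop:lower2}. The statements for $L^n$ follow by contraction under the continuous map $\Phi\mapsto\varphi(1)$.
\end{proof}

The next theorem shows that these conditions are sharp.

\begin{theorem}\label{thm:sharp}
Let $\Delta=\{1,2,3\}$, $x_0=3$ and $w=0$. Let $\omega$ be a modulus, and let $g:[0,1]\to[0,1/2]$ be nondecreasing, $\omega$-continuous and positive on $(0,1]$. In each of the following cases there is a map $G$ with the stated properties for which $\{L^n\}$ does not satisfy the LDP with any rate function.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item The integral in \eqref{eq:osgood} is finite. Then $G$ is $\omega$-continuous, $G(m)(1,1)\ge g(m(3))/4$, and the other eight entries are at least $1/4$.
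\item $g(h)=e^{-1/h}/2$. Then $G$ is of class $C^\infty$ and has the lower bounds in (a).
\item $\limsup_{h\to0}\log g(h)/\log\omega(h)=\infty$. Then $G$ is $\omega$-continuous, and $G_{e_k}(M^k)\ge g(1/k)/4$ along all admissible histories.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:sharp}
The map in (a) satisfies Assumptions \ref{as:cont} and \ref{as:irred}. So, for $g$ as in Theorem \ref{thm:sharp}, condition \eqref{eq:osgood} is necessary and sufficient for the LDP to hold throughout the class determined by $\omega$ and $g$. Here are two instances, with $u=\log(1/h)$, $a>0$ and $h$ small.
\begin{enumerate}[itemsep=0pt]
\item For Lipschitz $G$ and $g(h)=\exp(-u(\log u)^a)$, the LDP always holds if and only if $a\le1$.
\item For $g(h)=h/2$ and $\omega(h)=\exp(-u/(\log u)^a)$, the LDP always holds if and only if $a\le1$.
\end{enumerate}
The maps in (a) and (b) satisfy (B3), by Brouwer's theorem and irreducibility, and they clearly satisfy (B4). Hence (B2)--(B4) imply the LDP for every H\"older continuous $G$, but not for every continuous $G$.

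Part (c) plays the same role for Theorem \ref{thm:general}. Suppose that $\log\omega(h^2)=O(\log\omega(h))$ as $h\to0$, as is true for H\"older and logarithmic moduli. Then the hypothesis of (c) says exactly that no bound $g(h)\ge c\,\omega(\sqrt h)^K$ holds.
\end{remark}

\begin{remark}
In Theorem \ref{thm:irred}, $I$ is the rate function $I_A$ of \cite{BWZ}. That function is the infimum of
\[
\int_0^\infty e^{-s}R\big(\eta(s)\,\|\,\eta_{(1)}(s)\otimes G(M(s))\big)\,ds
\]
over controls $\eta$ whose values are balanced probability measures on $A_+$. The solution of $\dot M=M-\eta_{(1)}$, $M(0)=m$, is required to be the marginal of a $2$-Lipschitz path of such measures. Given a balanced $\Phi$ supported on $A_+$ with $\varphi(1)=m$, take $\eta(s)=\dot\Phi(e^{-s})$ and $M(s)=\bphi(e^{-s})$; the required $2$-Lipschitz path is $e^s\Phi(e^{-s})$. Conversely, given $\eta$, boundedness of $M$ forces $M(s)=\int_s^\infty e^{s-u}\eta_{(1)}(u)\,du$, and we take $\Phi(t)=\int_0^t\eta(-\log u)\,du$. The substitution $t=e^{-s}$ identifies the two costs.
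\end{remark}

The following cases of Theorem \ref{thm:general} are verified in Section \ref{sec:examples}. None of them involves an irreducibility condition.

\begin{corollary}\label{cor:examples}
The sequences $\{\Phi^n\}$ and $\{L^n\}$ satisfy the LDP with rate functions $J$ and $I$ in each of the following cases. The state $x_0$ is arbitrary, and so is $w$ unless it is specified.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $G$ is affine.
\item $G$ is continuous and semialgebraic, or real-analytic, and the set of zero entries of $G(m)$ depends only on $\supp m$.
\item $G$ is continuous, and the set of zero entries of $G(m)$ does not depend on $m$.
\item The chain is a vertex-reinforced random walk: $w$ is strictly positive and $G(m)(x,y)$ is proportional to $a(x,y)m(y)^\alpha$, where $\alpha>0$ and $a$ is a nonnegative matrix with no zero row.
\item $G$ is real-analytic, and $w$ lies outside a Lebesgue null set that depends on $G$.
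\end{enumerate}
\end{corollary}

\section{An Energy--Entropy Representation}\label{sec:rep}
Assumption \ref{as:cont} is in force in Sections \ref{sec:rep}--\ref{sec:lower}. Let $V_e=-\log G_e$. For $\theta\in\RR_+^{\Delta^2}$ let
\[
\sH(\theta)=-\sum_{x,y}\theta(x,y)\log\frac{\theta(x,y)}{\theta_{(1)}(x)}\ \in[0,\|\theta\|\log d].
\]
This function is continuous, concave and positively homogeneous of degree one. It is therefore superadditive and, being nonnegative, nondecreasing in each coordinate. Expanding the relative entropy gives $S=\cE-\cH$, where
\[
\cE(\Phi)=\sum_e\int_0^1V_e(\bphi(t))\,d\Phi_e(t),\qquad \cH(\Phi)=\int_0^1\sH(\dot\Phi(t))\,dt .
\]
We call these the energy and the entropy. For $\eps>0$ and $e=(x,y)$, set
\[
V^\eps_e(m)=\min\{1,m(x)m(y)/\eps\}\cdot\min\{V_e(m),1/\eps\}\le V_e(m).
\]
Since $G_e$ is continuous where $m(x)m(y)>0$, the function $V_e^\eps$ is continuous on $\cP(\Delta)$. Define $\cE^\eps$ as $\cE$, with $V^\eps_e$ in place of $V_e$. For $\ell\ge1$, let $\cH_\ell(\Phi)=\sum_{j=1}^\ell\sH\big(\Phi(j/\ell)-\Phi((j-1)/\ell)\big)$.

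\begin{lemma}\label{lem:rep}
The functions $\cE^\eps$ and $\cH_\ell$ are continuous on $\cX$, and $\cH=\inf_\ell\cH_\ell$. If $\Phi$ is balanced, then $\cE(\Phi)=\sup_\eps\cE^\eps(\Phi)$. If in addition $S(\Phi)<\infty$, then for every $e$,
\begin{equation}\label{eq:integrable}
\int_0^1\log\frac1{t\,\tG_e(\bphi(t))}\,d\Phi_e(t)<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Continuity of $\cH_\ell$ is clear. Jensen's inequality gives $\cH_\ell\ge\cH$. The averages of $\dot\Phi$ over the intervals of length $1/\ell$ converge to $\dot\Phi$ almost everywhere, so $\cH_\ell\to\cH$.

Along a convergent sequence in $\cX$, the integrands in $\cE^\eps$ are bounded by $1/\eps$ and converge uniformly on each $[t_0,1]$ with $t_0>0$. The measures $d\Phi_e$ converge weakly and are dominated by $dt$. Hence $\cE^\eps$ is continuous.

Let $\Phi$ be balanced and $e=(x,y)$. Then $d\Phi_e$ is dominated by each of $dt$, $d\varphi_x$ and $d\varphi_y$. Also $\bphi_x\ge\varphi_x$, and $\int_0^1\log(1/\varphi_x)\,d\varphi_x\le\int_0^1\log(1/u)\,du=1$. Therefore
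\[
\int_0^1\log\frac1{t\,\bphi_x(t)\bphi_y(t)}\,d\Phi_e(t)\le3 .
\]
In particular $\bphi_x\bphi_y>0$ almost everywhere for $d\Phi_e$, so $\cE^\eps(\Phi)\uparrow\cE(\Phi)$ by monotone convergence. If $S(\Phi)<\infty$, then $\cE(\Phi)<\infty$, and the same display gives \eqref{eq:integrable}.
\end{proof}

\begin{lemma}\label{lem:closed}
The set $\cA$ is closed. If a sequence of admissible histories with $n_j\to\infty$ steps satisfies $\Phi^{n_j}\to\Phi$, then $\Phi\in\cA$.
\end{lemma}

\begin{proof}
Consider a convergent sequence in $\cA$. There are finitely many lists of distinct classes. Along a subsequence the list is therefore fixed and the times $\tau_i$ converge. Balance and \eqref{eq:admissible} pass to the limit, and we delete the classes whose intervals have shrunk to a point.

A walk in $\Gamma$ passes through a list of distinct classes, with one step between consecutive classes. The two marginals of $\Phi^n(t)$ differ by at most $2/n$. The same argument, applied to the entrance times divided by $n_j$, proves the second assertion.
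\end{proof}

\begin{proposition}\label{prop:rate}
$J$ is a rate function.
\end{proposition}

\begin{proof}
On the closed set $\cA$ we have $J=\sup_{\eps,\ell}(\cE^\eps-\cH_\ell)$. So $J$ is lower semicontinuous on the compact space $\cX$.
\end{proof}

\section{Large Deviation Upper Bound}\label{sec:upper}
We use the standard estimate \cite[Lemma 2.1.8]{DZ}. If $a_1,\dots,a_d$ are nonnegative integers with sum $a$, and $s=-\sum_ya_y\log(a_y/a)$, then
\begin{equation}\label{eq:multinomial}
(a+1)^{-d}e^{s}\le\frac{a!}{\prod_ya_y!}\le e^{s}.
\end{equation}

\begin{proposition}\label{prop:upper}
For every $\Phi\in\cX$,
\[
\lim_{\delta\to0}\limsup_{n\to\infty}n^{-1}\log P(\|\Phi^n-\Phi\|_\infty<\delta)\le-J(\Phi).
\]
\end{proposition}

\begin{proof}
If $\Phi\notin\cA$, then by Lemma \ref{lem:closed} the probability is zero for small $\delta$ and large $n$. Let $\Phi\in\cA$, and fix $\eps$ and $\ell$. Below, $o(1)$ denotes a quantity that vanishes when $n\to\infty$ and then $\delta\to0$.

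A word is determined by its first letter and, for each $x$, the ordered list of the letters that follow the occurrences of $x$. By \eqref{eq:multinomial}, at most $e^{\sH(\theta)}$ words have a given first letter and a given vector $\theta$ of edge counts. Cut a history with $n$ steps at the times $\lfloor jn/\ell\rfloor$. Each piece has at most $(n+1)^{d^2}$ possible vectors of edge counts. By uniform continuity of $\sH$ on bounded sets, the number of histories with $\|\Phi^n-\Phi\|_\infty<\delta$ is at most $\exp\{n(\cH_\ell(\Phi)+o(1))\}$.

For $t\in[(k-1)/n,k/n]$, inequality \eqref{eq:normalize} gives $\|M^k-\Phi^n_{(1)}(t)/t\|\le2(\|w\|+1)/(nt)$. Since $V^\eps_e$ is bounded and uniformly continuous, each of these histories satisfies
\[
\frac1n\sum_{k=1}^nV_{e_k}(M^k)\ge\frac1n\sum_{k=1}^nV^\eps_{e_k}(M^k)=\cE^\eps(\Phi^n)+o(1)=\cE^\eps(\Phi)+o(1),
\]
uniformly. The left side of the proposition is thus at most $\cH_\ell(\Phi)-\cE^\eps(\Phi)$. Now optimize over $\eps$ and $\ell$, using Lemma \ref{lem:rep}.
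\end{proof}

\section{Large Deviation Lower Bound}\label{sec:lower}

\subsection{Overview}
Given $\Phi$ with $J(\Phi)<\infty$, we must show that
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}n^{-1}\log P(\|\Phi^n-\Phi\|_\infty<\delta)\ge-S(\Phi)\qquad\text{for every }\delta>0 .
\end{equation}
In Section \ref{sec:construct} we build at least $\exp(n\cH(\Phi)-o(n))$ admissible histories that follow $\Phi$. It then remains to bound their energy. This is done under Assumption \ref{as:poly} in Section \ref{sec:low1}, and under Assumption \ref{as:irred} in Section \ref{sec:low2}.

\subsection{Construction of Suitable Histories}\label{sec:construct}
The first lemma is a form of the classical count of Eulerian circuits \cite{vAdB,Whi}.

\begin{lemma}\label{lem:euler}
Consider a strongly connected graph on a subset of $\Delta$, with edge set $E\ne\emptyset$ and a distinguished vertex $s$. There is a constant $C$ with the following property. For every balanced $\theta\in\RR_+^E$ there is an integer vector $\Theta\ge\theta$ on $E$, with $\|\Theta-\theta\|\le C$, such that at least
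\[
\exp\{\sH(\theta)-C\log(2+\|\theta\|)\}
\]
closed walks from $s$ have edge counts $\Theta$.
\end{lemma}

\begin{proof}
Write $\theta=\sum_\kappa\lambda_\kappa\bm1_\kappa$ with $\lambda_\kappa\ge0$, where $\kappa$ runs over all simple cycles, including loops. Let $\Theta=\sum_\kappa(\lfloor\lambda_\kappa\rfloor+1)\bm1_\kappa$. Then $\Theta$ is balanced, $\Theta\ge\theta$, and $\|\Theta-\theta\|\le C$. Every edge lies on a cycle, so $\Theta\ge1$ on $E$.

Fix a spanning tree directed towards $s$. At each vertex $x$, choose an ordered list that contains each $y$ exactly $\Theta(x,y)$ times. For $x\ne s$, require the last entry to be the parent of $x$ in the tree. Start at $s$, and always move to the next unused entry in the list of the current vertex. By balance, the walk can stop only at $s$, and at that time the list of $s$ is exhausted. If the list of $y$ is exhausted, then by balance all edges into $y$ have been used. The list of each child of $y$ is then exhausted as well. By induction along the tree, the walk has edge counts $\Theta$.

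Different choices of lists give different walks. The condition on the last entry keeps a fraction at least $1/\Theta_{(1)}(x)$ of the lists at $x$. The claim follows from \eqref{eq:multinomial} and $\sH(\Theta)\ge\sH(\theta)$.
\end{proof}

\begin{construction}\label{con}
Let $\Phi\in\cA$, with classes $\cC_i$ and times $\tau_i$ as in \eqref{eq:admissible}. Choose a base vertex $s_i\in\cC_i$ for each $i$. Choose \emph{connecting walks} in $\Gamma$ from the root to $s_1$, and from each $s_{i-1}$ to $s_i$. Let $B=B_n$ satisfy $B\to\infty$ and $B/n\to0$.

For large $n$, divide each $[\tau_{i-1},\tau_i]$ into intervals with lengths in $[B/n,2B/n]$. List all these intervals in order as $T_1,T_2,\dots$; there are at most $n/B$ of them. Let $\theta_j$ be $n$ times the increment of $\Phi$ over $T_j$. If $T_j\subseteq[\tau_{i-1},\tau_i]$, then $\theta_j$ is balanced and supported on $E_{\cC_i}$. Let $\Theta_j$ be the vector that Lemma \ref{lem:euler} assigns to it.

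A \emph{$j$-th block} is a closed walk in $\cC_i$ from $s_i$ with edge counts $\Theta_j$. If $T_j$ is the first interval in $[\tau_{i-1},\tau_i]$, the block also includes, at its beginning, the connecting walk to $s_i$. Let $W_n$ be the set of histories obtained by concatenating one block for each $j$.
\end{construction}

The histories in $W_n$ are admissible. They have a common number of steps, which is at least $n$ because $\Theta_j\ge\theta_j$. The edge counts of a $j$-th block are within $C$ of $\theta_j$. If $t\in T_j$, then $j\le1+nt/B$. So if step $k$ belongs to block $j$ and $t\in T_j$, we have
\begin{equation}\label{eq:track}
k\le CjB\le Cn,\qquad \Big\|\sum_{i\le k}\bd_{e_i}-n\Phi(t)\Big\|\le C(B+j)\le C\Big(B+\frac{nt}B\Big).
\end{equation}
Taking first marginals and using \eqref{eq:normalize}, we obtain for $t>0$
\begin{equation}\label{eq:track2}
\|M^k-\bphi(t)\|\le C\Big(\frac B{nt}+\frac1B\Big).
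\end{equation}
Let $\xi_{j,e}$ be the largest value of $V_e(M^k)$ over all histories in $W_n$ and all steps $k$ of block $j$ with $e_k=e$. Set $\xi_{j,e}=0$ if there is no such step. Let $\xi^n_e(t)=\xi_{j,e}$ for $t\in T_j$. By \eqref{eq:track2}, and since $G_e$ is continuous and positive wherever $\tG_e>0$,
\begin{equation}\label{eq:pointwise}
\limsup_{n\to\infty}\xi^n_e(t)\le V_e(\bphi(t))\qquad\text{whenever }\tG_e(\bphi(t))>0 .
\end{equation}
If $S(\Phi)<\infty$, then \eqref{eq:integrable} shows that this applies to $d\Phi_e$-almost every $t$.

\begin{lemma}\label{lem:reduce}
The bound \eqref{eq:lower} holds if
\begin{equation}\label{eq:twoconds}
\sum_{j,e}\xi_{j,e}=o(n)\qquad\text{and}\qquad\limsup_{n\to\infty}\sum_e\int_0^1\xi^n_e\,d\Phi_e\le\cE(\Phi).
\end{equation}
\end{lemma}

\begin{proof}
Taking total masses in \eqref{eq:track} gives $|k-nt|\le C(B+n/B)$. Hence $\|\Phi^n-\Phi\|_\infty\le C(B/n+1/B)\to0$, uniformly over $W_n$. By Lemma \ref{lem:euler} and Jensen's inequality,
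\[
\log|W_n|\ge\sum_j\sH(\theta_j)-C\,\frac nB\log B\ge n\cH(\Phi)-o(n).
\]
Each history in $W_n$ satisfies
\[
\sum_kV_{e_k}(M^k)\le\sum_{j,e}(\theta_j(e)+C)\,\xi_{j,e}=n\sum_e\int_0^1\xi_e^n\,d\Phi_e+C\sum_{j,e}\xi_{j,e}\le n\cE(\Phi)+o(n).
\]
These histories define disjoint events. Summing their probabilities gives \eqref{eq:lower}.
\end{proof}

\subsection{The Lower Bound without Irreducibility}\label{sec:low1}

\begin{proposition}\label{prop:lower1}
Under Assumptions \ref{as:cont} and \ref{as:poly}, the bound \eqref{eq:lower} holds whenever $J(\Phi)<\infty$.
\end{proposition}

\begin{proof}
Use Construction \ref{con} with $B=\sqrt n$, and put $a_n=\omega(n^{-1/2})$. All steps have $k\le Cn$. So Assumption \ref{as:poly} and \eqref{eq:concave} give
\begin{equation}\label{eq:crude}
\xi_{j,e}\le C+K\log(1/a_n)\le C\log n .
\end{equation}
There are at most $\sqrt n$ blocks, which proves the first condition in \eqref{eq:twoconds}.

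Let step $k$ belong to block $j$, and let $t\in T_j$ with $t>0$. By \eqref{eq:track2}, $\|M^k-\bphi(t)\|\le C/(t\sqrt n)$. By Assumption \ref{as:cont} and \eqref{eq:concave}, there is therefore a constant $C_1$ such that
\[
|\tG_e(M^k)-\tG_e(\bphi(t))|\le C_1a_n/t .
\]
If $\tG_e(\bphi(t))\ge2C_1a_n/t$, then $G_e(M^k)\ge\tG_e(M^k)\ge\tG_e(\bphi(t))/2$. Otherwise $a_n>t\,\tG_e(\bphi(t))/(2C_1)$, and we insert this in \eqref{eq:crude}. In both cases,
\[
\xi_e^n(t)\le C+K\log\frac1{t\,\tG_e(\bphi(t))}.
\]
The right side does not depend on $n$, and it is $d\Phi_e$-integrable by \eqref{eq:integrable}. The second condition in \eqref{eq:twoconds} now follows from \eqref{eq:pointwise} and the reverse Fatou lemma.
\end{proof}

\subsection{The Lower Bound in the Irreducible Case}\label{sec:low2}
Here and in Section \ref{sec:counter} we write $\gamma(h)=\log(1/g(h))$. This function is nonincreasing and at least $\log2$.

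\begin{proposition}\label{prop:lower2}
Under the hypotheses of Theorem \ref{thm:irred}, every balanced $\Phi$ with $S(\Phi)<\infty$ belongs to $\cA$ and satisfies \eqref{eq:lower}.
\end{proposition}

\begin{proof}
Fix a possible history that ends with $F_k=\Delta$. Every continuation of it along edges of $A_+$ is possible. Thus $\{(x,\Delta):x\in\Delta\}$ is a class with edge set $A_+$. A path with $S(\Phi)<\infty$ is supported on $A_+$. If it is balanced, it therefore lies in $\cA$, with this single class.

\smallskip
\emph{Step 1: Interior paths.} Suppose first that $\bphi_z(t)\ge\kappa>0$ for all $z$ and $t$. Use Construction \ref{con} with the fixed history as the connecting walk. Let $B\to\infty$ so slowly that $B\gamma(B^{-2})=o(n)$.

By \eqref{eq:track2}, there is a constant $j_0$ such that, for large $n$, all coordinates of $M^k$ are at least $\kappa/2$ in the blocks $j>j_0$. In these blocks $\xi_{j,e}\le C$. In the first $j_0$ blocks we have $k\le CB$. The steps of the fixed history have bounded cost, and after them all coordinates of $M^k$ are at least $c/B\ge B^{-2}$. So $\xi_{j,e}\le C\gamma(B^{-2})$ for $j\le j_0$.

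It follows that $\sum_{j,e}\xi_{j,e}\le Cn/B+C\gamma(B^{-2})=o(n)$. The first $j_0$ blocks contribute at most $C(B/n)\gamma(B^{-2})=o(1)$ to the integrals in \eqref{eq:twoconds}. For the remaining blocks we use \eqref{eq:pointwise} and the bound $\xi_{j,e}\le C$. Lemma \ref{lem:reduce} gives \eqref{eq:lower}.

\smallskip
\emph{Step 2: Perturbation into the interior.} Now let $\Phi$ be any balanced path with $S(\Phi)<\infty$. Fix a balanced $\theta^*\in\cP(\Delta^2)$ with support $A_+$, for example the normalized sum of the indicators of all simple cycles. Let $u_0=\min_z\theta^*_{(1)}(z)>0$. For $0<h<u_0$ define
\[
\Phi^h(t)=(1-h/u_0)\,\Phi(t)+(h/u_0)\,t\,\theta^* .
\]
Then $\Phi^h$ is balanced and supported on $A_+$, and $\Phi^h\to\Phi$ as $h\to0$. All coordinates of $\bphi^h(t)$ are at least $h$, so Step 1 applies to $\Phi^h$. It therefore suffices to prove that $\liminf_{h\to0}S(\Phi^h)\le S(\Phi)$. Concavity gives $\cH(\Phi^h)\ge(1-h/u_0)\cH(\Phi)$, so only the energy needs attention.

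We have $\|\bphi^h(t)-\bphi(t)\|\le2h/u_0$. Hence, for $e\in A_+$ and a constant $C_1$,
\[
|\tG_e(\bphi^h(t))-\tG_e(\bphi(t))|\le C_1\omega(h),\qquad V_e(\bphi^h(t))\le C\gamma(h).
\]
For $h\in(0,1]$ let
\[
D_e(h)=\{t:\tG_e(\bphi(t))<2C_1\omega(h)\},\qquad \beta(h)=h+\sum_e\int_{D_e(h)}d\Phi_e .
\]
Then
\begin{equation}\label{eq:split}
\cE(\Phi^h)\le\sum_e\int_{D_e(h)^c}V_e(\bphi^h(t))\,d\Phi_e(t)+C\beta(h)\gamma(h).
\end{equation}
Outside $D_e(h)$ the integrand is at most $\log(2/\tG_e(\bphi(t)))$, which is integrable by \eqref{eq:integrable}. By dominated convergence, the sum in \eqref{eq:split} tends to $\cE(\Phi)$ as $h\to0$.

\smallskip
\emph{Step 3: Choice of the perturbation.} By Fubini's theorem, \eqref{eq:concave} and \eqref{eq:integrable},
\[
\int_0^1\beta(h)\frac{\omega'(h)}{\omega(h)}\,dh\le1+\sum_e\int_0^1\log^+\frac{2C_1}{\tG_e(\bphi(t))}\,d\Phi_e(t)<\infty .
\]
If $\beta\gamma$ were bounded away from zero near $h=0$, the integral in \eqref{eq:osgood} would be finite. So $\liminf_{h\to0}\beta(h)\gamma(h)=0$, and \eqref{eq:split} gives $\liminf_{h\to0}\cE(\Phi^h)\le\cE(\Phi)$.
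\end{proof}

\section{Failure of the Large Deviation Principle}\label{sec:counter}
In this section we prove Theorem \ref{thm:sharp}. The chain can raise the frequency of state $1$ above $1/2$ only by using the loop $(1,1)$. We make this loop very unlikely in a cusp-shaped region, which acts as a barrier, and we cut thin slits in the barrier. At certain time scales there is a history whose loops all avoid the barrier by falling in the slits. At other time scales no history can do so. The three cases of the theorem are treated together.

\subsection{Preliminaries}
We define a function $\Lambda$ on $(0,1]$, and for each nonempty closed $Z\subseteq\RR^2$ a function $f:\RR^2\to[0,1]$. Distances in $\RR^2$ are Euclidean.

In cases (a) and (c), let $\Lambda=\log(1/\omega)$ and $f=\omega(\dist(\cdot,Z))$. Then $f$ is $\omega$-continuous.

In case (b), let $\varrho$ be the regularized distance to $Z$ \cite[Chapter VI, Theorem 2]{Ste}. It is $C^\infty$ off $Z$ and satisfies $c\dist(\cdot,Z)\le\varrho\le C\dist(\cdot,Z)$ and $|\partial^\alpha\varrho|\le C_\alpha\dist(\cdot,Z)^{1-|\alpha|}$, with constants independent of $Z$. Let $f=\exp(-\log^2\varrho)$ off $Z$, and $f=0$ on $Z$. Each derivative of $f$ tends to zero faster than any power of the distance to $Z$, so $f$ is $C^\infty$. Let $\Lambda(t)=C_*+2\log^2(2/t)$, where $C_*$ is a large absolute constant.

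In all cases $f$ vanishes on $Z$, and
\begin{equation}\label{eq:f}
e^{-\Lambda(t)}\le f(z)\le\chi(t)\qquad\text{when }t=\dist(z,Z)\in(0,1].
\end{equation}
Here $\chi$ is nondecreasing, $\chi(0+)=0$, and neither $\chi$ nor $\Lambda$ depends on $Z$. The function $\Lambda$ is continuous, nonnegative and nonincreasing, with $\Lambda(0+)=\infty$. It satisfies
\begin{equation}\label{eq:Lambda}
\Lambda(t)\le C\log^2(2/t),\qquad \Lambda(st)\le2\Lambda(t)+C_s\quad(0<s\le1),
\end{equation}
where $C_s$ depends on $s$ but not on $t$. Let $\nu$ be the measure $-d\Lambda$ on $(0,1]$. The first bound in \eqref{eq:Lambda} gives $\int\sqrt h\,\nu(dh)<\infty$.

The next lemma provides the width of the barrier.

\begin{lemma}\label{lem:width}
There is a nondecreasing function $\mu$ on $(0,\infty)$ with $\mu(h)\ge\sqrt h$ and $\int\mu\,d\nu<\infty$, such that:
\begin{itemize}[itemsep=0pt]
\item in cases (a) and (b), $\mu(h)\gamma(h)\to\infty$ as $h\to0$;
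\item in case (c), $\mu(10/n)\gamma(10/n)\to\infty$ as $n\to\infty$ along an infinite set $\mathcal N$ of integers.
\end{itemize}
\end{lemma}

\begin{proof}
In case (b), take $\mu(h)=\sqrt h$.

In case (a), $\int\gamma^{-1}d\nu<\infty$. Since $\nu$ has infinite mass near $0$, it follows that $\gamma(0+)=\infty$. By dominated convergence, choose $a_i\in(0,2^{-i}]$ with $\int\min\{1/\gamma,a_i\}\,d\nu\le2^{-i}$. Take
\[
\mu(h)=\sqrt h+\sum_{i\ge1}\min\{1/\gamma(h\wedge1),a_i\}.
\]
Then $\mu(h)\gamma(h)\ge\#\{i:a_i\ge1/\gamma(h)\}\to\infty$.

In case (c), choose $h_i\downarrow0$ with $\gamma(h_i)\ge4^i(1+\Lambda(h_i/2))$. This is possible because $\Lambda(h/2)\le\Lambda(h)+\log2$. Take
\[
\mu(h)=\sqrt h+\sum_{i\ge1}\frac{2^i}{\gamma(h_i)}\,\bm1_{\{h\ge h_i/2\}}.
\]
The $i$-th term has $\nu$-integral at most $2^{-i}$. Also $\mu\gamma\ge2^i$ on $[h_i/2,h_i]$, and this interval contains a number of the form $10/n$.
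\end{proof}

For $h<h_0\le1$ we have $\mu(h)(\Lambda(h)-\Lambda(h_0))\le\int_{(0,h_0]}\mu\,d\nu$. Hence
\begin{equation}\label{eq:mulimit}
\mu(h)\to0\quad\text{and}\quad\mu(h)\Lambda(h)\to0\qquad\text{as }h\to0 .
\end{equation}
Together with Lemma \ref{lem:width}, this shows that $g(0+)=0$ in all three cases. For $v\in(0,1]$ let
\[
\sigma(v)=\inf\{h>0:\mu(10h)\ge v/2\}.
\]
This function is nondecreasing, and $0<\sigma(v)\le v^2/40$. We have $\Lambda(10\sigma(v))-\Lambda(1)\le\nu\{h:2\mu(h)\ge v\}$, and the right side is integrable in $v$. By \eqref{eq:Lambda}, the constant
\[
C_0=1+\log4+\int_0^1\big[\Lambda(v)+\Lambda(\sigma(v)/2)\big]\,dv
\]
is therefore finite. Set $C_1=C_0+1+\log3$, and fix $r\in(0,1/4]$ with $\chi(2r)\le e^{-20C_1}$.

\subsection{Construction of the Kernel}
Let $\rho_j=2^{-j-5}$ for $j\ge1$. Choose integers $q_1<n_1<q_2<n_2<\cdots$, with each $q_j$ odd, such that
\begin{equation}\label{eq:scales}
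\frac{\rho_j}{q_j}\le r,\qquad\big(2q_j\,\mu(10/q_j)+1\big)\Lambda(\rho_j/q_j)\le2q_j,\qquad n_j\ge\frac{30q_j}{\rho_j}.
\end{equation}
In case (c), take $n_j\in\mathcal N$. The middle condition holds for all large $q_j$, by \eqref{eq:Lambda} and \eqref{eq:mulimit}. Define
\begin{align*}
U_j&=\big\{v\in\RR:\dist\big(v,q_j^{-1}(\ZZ+\tfrac12)\big)<\rho_j/q_j\big\},\\
Y&=\{(v,h):h>0,\ 0\le v\le\mu(10h)\}\setminus\bigcup_j\big(U_j\times(-\infty,1/q_j)\big).
\end{align*}
Thus $Y$ is the barrier with its slits removed. Let $Z$ be the closure of $Y\cup\{(v,h):v\ge2r\}$, and let $f$ be the function associated with $Z$. For $m\in\cP(\Delta)$ put
\[
v(m)=\frac{m(1)}{m(2)+m(3)}-\frac32\in[-3/2,\infty],\qquad p(m)=\frac14\Big(g(m(3))+f\big(v(m)\wedge1,\,m(3)\big)\Big).
\]
Then $p\le1/2$. The map $m\mapsto v(m)\wedge1$ is Lipschitz, so $p$ is $\omega$-continuous in cases (a) and (c). In case (b), $p$ is $C^\infty$, because $v$ is smooth where $v<1$ and the term containing $f$ vanishes where $v\ge2r$.

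In cases (a) and (b), let
\[
G(m)(1,\cdot)=\Big(p(m),\frac{1-p(m)}2,\frac{1-p(m)}2\Big),\qquad G(m)(2,\cdot)=G(m)(3,\cdot)=\Big(\frac13,\frac13,\frac13\Big).
\]
In case (c), let
\[
G(m)(1,\cdot)=\big(p(m),1-p(m),0\big),\qquad G(m)(2,\cdot)=G(m)(3,\cdot)=\Big(\frac12,\frac12,0\Big).
\]
In case (c), admissible histories never return to state $3$, so $L^k(3)=1/k$. In all cases $G$ has the regularity and the lower bounds stated in Theorem \ref{thm:sharp}. Let $m^*$ be the measure with $v(m^*)=r$ and $m^*(3)=0$.

\subsection{Scales at Which the Barrier Is Avoided}

\begin{lemma}\label{lem:cheap}
For every neighborhood $O$ of $m^*$, $\ \limsup_nn^{-1}\log P(L^n\in O)\ge-C_0$.
\end{lemma}

\begin{proof}
Let $q=q_j$, $a^*=\lfloor(3/2+r)q\rfloor$ and $n=a^*+q\ge2q$. Consider the history with $n$ letters that consists of the letter $3$, then $q-1$ copies of the pair $1,2$, and then $a^*-q+1$ copies of $1$. For this history, $L^n\to m^*$ as $j\to\infty$.

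Every step other than the loop $(1,1)$ has probability at least $1/4$. The loops are taken when $N_k=(a,q-1,1)$ with $q\le a<a^*$. The corresponding points $(v,h)=(v(L^k),L^k(3))$ have distinct first coordinates $v\in q^{-1}(\ZZ+\frac12)\cap[-\frac12,r]$, and $h\le1/(2q)$. They lie within distance $1$ of $Z$. We bound this distance from below.
\begin{itemize}
\item If $v<0$, the distance is at least $|v|$.
\item Suppose that $v>0$ and $\sigma(v)\ge1/q$. Every $(v',h')\in Y$ has $v'<v/2$ or $h'\ge\sigma(v)$. The half-plane $\{v'\ge2r\}$ is at distance at least $r\ge v$. So the distance to $Z$ is at least $\sigma(v)/2$.
\item Suppose that $v>0$ and $\sigma(v)<1/q$. Then $v\le2\mu(10/q)$, so there are at most $2q\mu(10/q)+1$ such points. The open disc of radius $\rho_j/q$ about $(v,h)$ lies in $U_j\times(-\infty,1/q)$ and misses the half-plane. So the distance to $Z$ is at least $\rho_j/q$.
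\end{itemize}
For a nonincreasing $\psi\ge0$ on $(0,1]$, the sum of $\psi$ over $q^{-1}(\ZZ+\frac12)\cap(0,1]$ is at most $2q\int_0^1\psi$. By \eqref{eq:f} and \eqref{eq:scales}, the sum of $\log(1/f)$ over the loops is thus at most
\[
2q\int_0^1\big[\Lambda(v)+\Lambda(\sigma(v)/2)\big]\,dv+2q\le n(C_0-\log4).
\]
Since $p\ge f/4$, the history has probability at least $e^{-C_0n}$.
\end{proof}

\subsection{Scales at Which the Barrier Is Met}
Fix $\eta\in(0,1/10)$ so small that $\mu(10\eta)\le r/2$ and $g(10\eta)\le e^{-20C_1}$. In cases (a) and (b), require also that $\mu\gamma\ge100C_1$ on $(0,10\eta]$. The set
\[
O^*=\{m:|v(m)-r|<r/2,\ m(3)<\eta\}
\]
is an open neighborhood of $m^*$.

\begin{lemma}\label{lem:costly}
For all large $j$, $\ P(L^{n_j}\in O^*)\le e^{-(C_0+1)n_j}$.
\end{lemma}

\begin{proof}
Let $n=n_j$. There are at most $3^n$ histories $(x_0,\dots,x_{n-1})$. It suffices to show that each possible one with $L^n\in O^*$ has probability at most $e^{-C_1n}$.

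Write $v_k=v(L^k)$, $b_k=N_k(2)+N_k(3)$, $H_k=10N_k(3)/n$ and $k_*=\lceil n/10\rceil$. The sequence $H_k$ is nondecreasing. Since $x_0=3$, for $k_*\le k\le n$ we have
\begin{equation}\label{eq:heights}
1/n\le L^k(3)\le H_k\le10L^k(3),\qquad 10/n\le H_k<10\eta .
\end{equation}
Call $k<n$ a \emph{loop time} if $x_{k-1}=x_k=1$. Such a step has probability $p(L^k)$.

\smallskip
\emph{Case 1: $v_k\ge0$ for all $k\in[k_*,n]$.} Since $v_n\ge0$, we have $N_n(1)-b_n\ge n/5$. Also $N_{k_*}(1)-b_{k_*}\le k_*$. Each letter $1$ either occurs at a loop time or follows a different letter. So there are at least $n/5-k_*-1\ge n/20$ loop times in $[k_*,n)$. At each of them, the argument of $f$ is within distance $2r$ of $Z$. Hence $p(L^k)\le(g(10\eta)+\chi(2r))/4\le e^{-20C_1}$, and the claim follows.

\smallskip
\emph{Case 2: $v_k<0$ for some $k\in[k_*,n]$.} Let $k_0$ be the last such time. Let $k_1$ be the first $k>k_0$ with $v_k>\mu(H_k)$. Then $k_1\le n$, because $v_n>r/2\ge\mu(H_n)$. Put $H=H_{k_1}$ and $s=\mu(H)\le r/2$. By \eqref{eq:heights},
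\begin{equation}\label{eq:inbarrier}
0\le v_k\le\min\{s,\mu(10L^k(3))\},\qquad k_0<k<k_1 .
\end{equation}
Call a loop time $k\in(k_0,k_1)$ \emph{costly} if $v_k\notin U_1\cup\dots\cup U_j$. Since $L^k(3)\ge1/n>1/q_{j+1}$, the slits with index larger than $j$ do not contain $(v_k,L^k(3))$. So at a costly time this point lies in $Y$, and
\begin{equation}\label{eq:costly}
p(L^k)=g(L^k(3))/4\le g(H).
\end{equation}
It remains to count the costly times.

For $k_0\le k<k_1$ we have $v_k\le1/2$, so $b_k\ge k/3\ge n/30$. Hence $v_{k+1}\le v_k+30/n$ for these $k$. We claim that the intervals $[v_k,v_k+30/n]$, taken over the loop times $k\in(k_0,k_1)$, cover $(60/n,s]$. Given $y\in(60/n,s]$, let $l$ be the first time after $k_0$ with $v_l\ge y$. Then $k_0+3\le l\le k_1$ and $x_{l-1}=1$. Suppose that $x_{l-2}\ne1$. Then $N_k(1)$ and $b_k$ each increase by one between $k=l-2$ and $k=l$. As $v_{l-2}\ge0$, we have $N_{l-2}(1)>b_{l-2}$, and so $v_l<v_{l-2}<y$. This is a contradiction. Thus $l-1$ is a loop time, and its interval contains $y$.

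Let $U_i^+$ be the set of points within distance $2\rho_i/q_i$ of $q_i^{-1}(\ZZ+\frac12)$. If $v_k\in U_i$ with $i\le j$, then $[v_k,v_k+30/n]\subseteq U_i^+$ by \eqref{eq:scales}. The components of $U_i^+$ have length $4\rho_i/q_i$. None of them meets $[0,s]$ if $q_is<1/4$. Otherwise at most $q_is+3/4\le4q_is$ of them do. So $\bigcup_iU_i^+$ meets $[0,s]$ in a set of measure at most $16s\sum_i\rho_i=s/2$.

The intervals of the costly times therefore cover a set of measure at least $s/2-60/n$. There are thus at least $ns/60-2$ costly times. Since $s\ge\sqrt{10/n}$, this number is at least $ns/100$ for large $j$. By \eqref{eq:costly}, the history has probability at most
\[
\exp\{-n\,\mu(H)\gamma(H)/100\}.
\]
In cases (a) and (b), this is at most $e^{-C_1n}$ by the choice of $\eta$. In case (c), we have $H=10/n$ and $n\in\mathcal N$, so the same bound holds for large $j$ by Lemma \ref{lem:width}.
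\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Suppose that $\{L^n\}$ satisfies the LDP with some rate function $I'$. Let $O\subseteq O^*$ be a closed neighborhood of $m^*$. The upper bound and Lemma \ref{lem:cheap} give $\inf_OI'\le C_0$. The lower bound and Lemma \ref{lem:costly} give $\inf_{O^*}I'\ge C_0+1$. These inequalities are incompatible.
\end{proof}

\section{Examples}\label{sec:examples}
We prove Corollary \ref{cor:examples} by checking Assumptions \ref{as:cont} and \ref{as:poly}. The following criterion covers three of the five cases. Suppose that each $\tG_e$ is H\"older continuous. Suppose also that, for each set $F\supseteq F_0$ and each edge $e$, either $G_e$ vanishes on $\{m:\supp m=F\}$, or
\begin{equation}\label{eq:face}
G_e(m)\ge c\,\big(\min_{z\in F}m(z)\big)^K\qquad\text{whenever }\supp m=F .
\end{equation}
If $e$ labels an arc of $\Gamma$ leaving $(x,F)$, then the first alternative is excluded. The positive coordinates of $M^k$ are at least $c/k$. So Assumption \ref{as:poly} holds with a H\"older modulus. In this situation $\Gamma$ can be read off from the zero pattern of $G$ on the faces of the simplex.

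\begin{enumerate}[label=(\alph*)]
\item \emph{Affine maps.} Here $G$ is Lipschitz and $G_e(m)=\sum_zm(z)G_e(\bd_z)$. This gives \eqref{eq:face} with $K=1$, unless $G_e(\bd_z)=0$ for all $z\in F$. The case includes all the examples in \cite{BWZ}, with no communication or positivity conditions. It also includes all finite Markov chains.

\item \emph{Semialgebraic and analytic maps.} By real-analytic we mean analytic on a neighborhood of the simplex in its affine hull. We use the \L ojasiewicz inequality \cite[Theorem 6.4]{BM}: if $f_1,f_2$ are continuous subanalytic functions on a compact set and $f_1^{-1}(0)\subseteq f_2^{-1}(0)$, then $|f_1|\ge c|f_2|^K$ for some $c,K>0$. Taking $f_1(m,m')=\|m-m'\|$ and $f_2(m,m')=G_e(m)-G_e(m')$ shows that $G$ is H\"older continuous. If $G_e>0$ on $\{\supp m=F\}$, take $f_1=G_e$ and $f_2(m)=\prod_{z\in F}m(z)$ on $\cP(F)$. This gives \eqref{eq:face}.

\item \emph{Constant zero pattern.} Assumption \ref{as:cont} holds by uniform continuity. By compactness, each entry that is not identically zero is bounded below by a positive constant. So Assumption \ref{as:poly} holds for any modulus.

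\item \emph{Vertex-reinforced random walks.} Let
\[
G(m)(x,y)=\frac{a(x,y)\,m(y)^\alpha}{D_x(m)},\qquad D_x(m)=\sum_za(x,z)\,m(z)^\alpha .
\]
Where $D_x(m)=0$, take $G(m)(x,\cdot)$ proportional to $a(x,\cdot)$; the chain never uses these values. The case $\alpha=1$ is the walk of Pemantle \cite{Pem92}. In general $G$ is neither affine nor continuous.

Since $F_0=\Delta$, only $F=\Delta$ is relevant, and \eqref{eq:face} holds with $K=\alpha$ when $a(x,y)>0$. When $a(x,y)=0$, the entry vanishes identically. To check H\"older continuity, let $a(x,y)>0$ and $t=\|m-m'\|\in(0,1]$. Put $\rho=t^{(\alpha\wedge1)/(1+\alpha)}\ge t$. If $m(y),m'(y)\le\rho$, then $|\tG_e(m)-\tG_e(m')|\le\rho$. If instead, say, $m(y)>\rho$, then $D_x(m)\ge c\rho^\alpha$ and $D_x(m')>0$. Hence $|G_e(m)-G_e(m')|\le Ct^{\alpha\wedge1}/\rho^\alpha=C\rho$. In both cases $|\tG_e(m)-\tG_e(m')|\le C\rho$, as required.

\item \emph{Analytic maps with generic weights.} Here $G$ is Lipschitz, but it may vanish inside the simplex. As in \cite{Fra}, we use a generic initial condition to avoid the zeros. Fix $e$ with $G_e\not\equiv0$. There is $a>0$ such that
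\begin{equation}\label{eq:sublevel}
\mathrm{Leb}\{m\in\cP(\Delta):G_e(m)<\delta\}\le C\delta^a,\qquad\delta>0 .
\end{equation}
Indeed, near each point some directional derivative of $G_e$, of some order $\ell\ge0$, is bounded away from zero. If $|\psi^{(\ell)}|\ge1$ on an interval and $\ell\ge1$, then $\{|\psi|<\delta\}$ has measure at most $C_\ell\delta^{1/\ell}$ \cite{CCW}. Fubini's theorem and compactness give \eqref{eq:sublevel}.

Fix $u>0$ and $K>(2d+1)/a$. For $N\in\ZZ_+^d$ with $\|N\|=k\ge1$, consider the set of $w\in[0,u]^d$ for which
\[
G_e\big((w+N)/\|w+N\|\big)<k^{-K}.
\]
Its translate by $N$ lies in the cone over a sublevel set of $G_e$, truncated at norm $k+du$. By \eqref{eq:sublevel} its measure is at most $C(k+du)^dk^{-aK}$. There are at most $(k+1)^d$ vectors $N$ of norm $k$, so these measures are summable. By the Borel--Cantelli lemma, almost every $w$ lies in only finitely many of the sets. Also, for almost every $w$, none of the values $G_e((w+N)/\|w+N\|)$ is zero. So for almost every $w$ there is $c>0$ such that $G_e(M^k)\ge ck^{-K}$ for all histories, all $k$, and all $e$ with $G_e\not\equiv0$. This is Assumption \ref{as:poly}.
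\end{enumerate}

\begin{remark}
The null set in (e) cannot be omitted. Let $d=2$, $G(m)(x,1)=(m(1)-m(2))^2$, $w=(1,1)$ and $x_0=2$. The chain cannot move to state $1$ when the two counts are equal, so $L^n(1)\le1/2$ always. On the other hand, $\Gamma$ is a single class containing all four edges, and the path $\Phi(t)=t\,(m(x)m(y))_{x,y}$ shows that $I(m)<\infty$ for $m=(2/3,1/3)$. So the lower bound with rate function $I$ fails. We do not know whether an LDP with some other rate function holds for every real-analytic $G$ and every $w$. By Theorem \ref{thm:sharp}(b), the corresponding statement for $C^\infty$ maps is false.
\end{remark}

\end{document}
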